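\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{convention}{Convention}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\overline\Omega_0}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cov}{Cov}

\title[Flocking induced by time delay]{Flocking induced by time delay in the hydrodynamic Cucker-Smale model with short-range normalized weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
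\allowdisplaybreaks

\begin{abstract}
We consider pressureless Euler alignment with normalized weights, a time delay, and the influence function $(1+|x|^2)^{-\beta}$ or a power $\beta$ of another strictly decreasing profile. For large $\beta$, the standard flocking criteria admit only exponentially small velocity fluctuations. We prove that any positive delay restores large-data flocking in this short-range regime. In one dimension, every Lipschitz datum with a non-degenerate density on an interval and velocities of one sign flocks for all sufficiently large $\beta$, with bounds independent of $\beta$. Trajectories are allowed to cross. In every dimension, the same holds for an open set of data that contains arbitrarily large velocity fluctuations. Without delay, the statement is false. For expanding one-dimensional data we also identify the asymptotic velocity and, for log-concave influence functions, obtain global classical solutions.
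\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper deals with the large-time behavior of the system
\begin{align}
\pa_t\rho_t+\nabla\cdot(\rho_tu_t)&=0,\label{E1}\\
\pa_t(\rho_tu_t)+\nabla\cdot(\rho_tu_t\otimes u_t)&=\rho_t\left(\frac{\psi*(\rho_{t-\tau}u_{t-\tau})}{\psi*\rho_{t-\tau}}-u_t\right),\label{E2}
\end{align}
posed in $\R^d$ and introduced by Choi and Haskovec \cite{CH2}. It is a hydrodynamic Cucker-Smale model \cite{CS} with the normalization of Motsch and Tadmor \cite{MT} and a transmission delay $\tau$. Subscripts indicate time. The range of communication is controlled by a parameter $\beta$.

\begin{assumption}\label{A1}
We have $\psi=e^{-\beta W}$ with $\beta>0$ and $W(x)=V(|x|)$, where $V\in C^2([0,\infty))$, $V(0)=V'(0)=0$ and $V'>0$ on $(0,\infty)$.
\end{assumption}

The choice $V(s)=\log(1+s^2)$ gives the Cucker-Smale function $(1+|x|^2)^{-\beta}$, and $V(s)=s^2$ gives the Gaussian.

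A solution \emph{flocks} if its spatial diameter $d_X$ stays bounded and its velocity diameter $d_V$ tends to zero. With $R_V$ the largest initial speed, flocking was proved in \cite{CH2} under the condition
\begin{equation}\label{old}
d_V(0)+\int_{-\tau}^0d_V(s)\dd s<\int_{d_X(-\tau)+R_V\tau}^\infty e^{-\beta V(s)}\dd s.
\end{equation}
For the Cucker-Smale function this covers all data if $\beta\le1/2$, but the right-hand side is exponentially small for large $\beta$. The same alternative between a heavy tail and small data is found without delay \cite{HL,TT} and in other work on delayed models \cite{CH1,CP,Has,RC}. The recent large-data results of \cite{HRC} also assume a heavy tail.

The difficulty with short-range communication is that the group may tear apart. In the whole space, Jin \cite{Jin} and Morales, Peszek and Tadmor \cite{MPT} prevent this by taking the fluctuations small compared with the coupling. On the torus there are results under a lower bound on the density for all times \cite{ST}, and unconditional results on the circle \cite{DS}. Another approach is to prescribe a hierarchy of leaders \cite{Shen,PR}. In the deterministic theory the delay appears as an obstacle, although it has been observed to favor coherence in some stochastic models \cite{EHS,PSIV,SLE}.

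We show that in \eqref{E1}--\eqref{E2} the delay itself holds the group together. To see why, let $\beta$ be large. The normalized weights then concentrate on those agents whose \emph{past} position is nearest to one's \emph{present} position. An agent with velocity $v$ has advanced by about $\tau v$ in the meantime, so it imitates an agent that is ahead of it by this amount. Information therefore travels from the front of the group to its rear, at a speed that does not vanish as the range shrinks. A hierarchy arises without having been prescribed.

Our main theorem turns this picture into a flocking result for arbitrarily large one-dimensional data. To our knowledge, it is the first such result in the whole space for thin tails without confinement or prescribed leaders. Connectivity is assumed only initially. The proof rests on a monotone quantity attached to the front of the group, which survives the crossing of trajectories and bounds the diameter.

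Section \ref{sec:main} contains the Lagrangian form of the system and the results. Section \ref{sec:prelim} collects estimates on the weights. In Section \ref{sec:limit} we analyze the limit $\beta\to\infty$ in one dimension, and in Section \ref{sec:1d} we return to finite $\beta$. Section \ref{sec:multi} treats several dimensions. Classical solutions and the necessity of the hypotheses are the subject of Section \ref{sec:exp}.

\section{Lagrangian setting and main results}\label{sec:main}
Let $\eta_t(x)$ and $v_t(x)$ be the position and velocity of the agent that is at $x\in\Om$ at time zero. As in \cite{CH2}, we work with the system
\begin{equation}\label{L}
\pa_t\eta_t(x)=v_t(x),\qquad \pa_tv_t(x)=A_t(\eta_t(x))-v_t(x),
\end{equation}
where
\[
A_t(z):=\int v_{t-\tau}\dd\mu_{t,z},\qquad
\mu_{t,z}(\mathrm dy):=\frac{\psi(z-\eta_{t-\tau}(y))\rho_0(y)\dd y}{\int_{\Omega_0}\psi(z-\eta_{t-\tau}(y'))\rho_0(y')\dd y'}.
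\]
We abbreviate $\mu_t^x:=\mu_{t,\eta_t(x)}$, $d_X(t):=\diam\eta_t(\Om)$ and $d_V(t):=\diam v_t(\Om)$.

\begin{assumption}\label{A2}
The set $\Omega_0\subset\R^d$ is bounded, open and convex. The probability density $\rho_0$ on $\Omega_0$ satisfies, for some $c_0,k>0$,
\[
\rho_0(B(x,s))\ge c_0s^k\qquad\text{for }x\in\Om,\ 0<s\le1.
\]
The datum $v_s(x)$ is continuous on $[-\tau,0]\times\Om$, with
\[
\|v\|_*:=\sup_{s\in[-\tau,0]}\big(\|v_s\|_{L^\infty}+\Lip v_s\big)<\infty,
\]
and $\eta_s(x)=x-\int_s^0v_\sigma(x)\dd\sigma$ for $s\in[-\tau,0]$.
\end{assumption}

Both assumptions are in force throughout. For $\tau>0$ the method of steps gives a unique global solution of \eqref{L}, because on each step $A_t$ is a known bounded field, locally Lipschitz in $z$; see \cite[Theorem 2.1]{CH2}. As long as $\eta_t$ is a diffeomorphism, \eqref{L} is equivalent to \eqref{E1}--\eqref{E2}. In general, the image of $\rho_0$ under $(\eta_t,v_t)$ solves the kinetic equation of \cite{CH1}.

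\begin{definition}
A solution \emph{flocks with constant $C$} if there is $u_\infty\in\R^d$ such that $d_X(t)\le C$ and $|v_t(x)-u_\infty|\le Ce^{-t/C}$ for all $t\ge0$ and $x\in\Om$.
\end{definition}

Our first result requires no smallness of the initial diameters, of the velocity gradient, or of the delay.

\begin{theorem}\label{T1}
Let $d=1$ and $\tau>0$, and let the datum satisfy $v_s(x)>0$ on $[-\tau,0]\times\Om$. Then there are $\beta_0$ and $C$ such that, for every $\beta\ge\beta_0$, the solution of \eqref{L} flocks with constant $C$.
\end{theorem}

Negative velocities are covered by reflection. A sign condition is meaningful because the delay breaks Galilean invariance.

\begin{remark}
For the Gaussian, the dilation $(\eta,v)\mapsto(\lambda\eta,\lambda v)$ changes $\beta=\lambda^2$ into $\beta=1$. Hence, for the fixed function $\psi=e^{-|x|^2}$, all sufficiently large dilates of the datum flock. Their velocity diameter is of order $\lambda$, while \eqref{old} requires $d_V\le e^{-c\lambda^2}$.
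\end{remark}

\begin{remark}
The proof uses only that the labels form a compact connected metric space, that the data are Lipschitz on it, and the mass bound of Assumption \ref{A2}. It therefore applies equally to kinetic data with connected support in phase space.
\end{remark}

We call a datum on an interval \emph{expanding} if every $v_s$ is nondecreasing and, for some $c>0$, we have $\eta_s(x')-\eta_s(x)\ge c(x'-x)$ for all $x<x'$ and $s\in[-\tau,0]$. In dimension $d$ we consider two kinds of reference data $\bar v$.
\begin{itemize}
\item[(A)] $\bar v_s\equiv\bar u$ is constant and $\Omega_0$ has a leading corner $x^*\in\Om$. This means that $\bar u\cdot(x^*-x)\ge c|x^*-x|$ on $\Omega_0$ for some $c>0$.
\item[(B)] $\Omega_0$ is a product of intervals and $\bar v_s(x)=(v^1_s(x_1),\dots,v^d_s(x_d))$, where each $v^i$ is positive and expanding. Here $x^*$ denotes the vertex with the largest coordinates.
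\end{itemize}

\begin{theorem}\label{T2}
Let $d\ge1$ and $\tau>0$, and let $\bar v$ be of type {\rm(A)} or {\rm(B)}. Then there are $\eps_0>0$, $\beta_0$ and $C$ such that the solution of \eqref{L} flocks with constant $C$ whenever $\|v-\bar v\|_*\le\eps_0$ and $\beta\ge\beta_0$.
\end{theorem}

Type (A) includes every convex polytope, for almost every $\bar u$. Using \eqref{old} for $\beta\le\beta_0$, we obtain in this case a flocking threshold that is independent of the range of communication. Type (B) includes the arbitrarily fast expansions $\bar v_s(x)=u+\lambda e^{\lambda s}x$ of the cube $(0,1)^d$, where $\lambda>0$ and $u$ has positive components. Neither the density, the influence function nor the perturbation has to be a product.

For expanding data in one dimension we can say more.

\begin{theorem}\label{T3}
Let $d=1$, $\tau>0$ and $\Omega_0=(x_-,x_+)$, and let the datum be expanding.
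\begin{itemize}
\item[(i)] If the datum is positive, the asymptotic velocity satisfies
\[
\lim_{\beta\to\infty}u_\infty=\frac1{1+\tau}\Big(v_0(x_+)+\int_{-\tau}^0v_s(x_+)\dd s\Big).
\]
\item[(ii)] If $v_s(x_-)<0<v_s(x_+)$ for all $s\in[-\tau,0]$, then $\sup_td_X(t)\to\infty$ as $\beta\to\infty$.
\item[(iii)] If $V$ is convex, $\rho_0\in C^1$ and $v_0\in C^2$, then for every $\beta$ the solution is a global classical solution of \eqref{E1}--\eqref{E2} on $\{(t,z):z\in\eta_t(\Omega_0)\}$.
\end{itemize}
\end{theorem}

By (ii), the sign condition in Theorem \ref{T1} cannot be omitted. Our last result shows that the delay cannot be omitted either.

\begin{theorem}\label{T4}
Let $\tau=0$, $\psi=e^{-\beta x^2}$, $\Omega_0=(-2,2)$ and $\rho_0=\frac3{28}(1+x^2)$. Let $v_0$ be smooth and nondecreasing, equal to $a$ on $[-2,-1]$ and to $b$ on $[1,2]$, where $0<a<b$. Then for all large $\beta$,
\[
d_V(t)\ge b-a-2\beta^{-1/2}\qquad\text{for all }t\ge0.
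\]
\end{theorem}

We point out two limitations. The number $\beta_0$ depends on the datum and is obtained by compactness. For $d\ge2$ we cover an open class of large data, not all data.

\begin{convention}
The letters $c$ and $C$ stand for positive constants that may vary between formulas and never depend on $\beta$. We assume $\beta\ge1$ in Sections \ref{sec:prelim}--\ref{sec:multi}.
\end{convention}

\section{Estimates on the communication weights}\label{sec:prelim}
Let $K(t)$ be the convex hull of $\{v_s(x):s\in[t-\tau,t],\,x\in\Om\}$, and let $\delta(t):=\diam K(t)$. For $\nu\in\R^d$, every function $q=\nu\cdot v+\mathrm{const}$ solves
\begin{equation}\label{lin}
\pa_tq_t(x)+q_t(x)=\int q_{t-\tau}\dd\mu_t^x.
\end{equation}
If $q\ge0$ on $[t_0-\tau,t_0]$, the method of steps shows that $e^tq_t(x)$ is nonnegative and nondecreasing for $t\ge t_0$. Hence the sets $K(t)$ decrease, and $|\pa_tv_t|\le\delta(t)$. In particular, flocking follows from exponential decay of $\delta$.

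We will often use the elementary bound
\begin{equation}\label{laplace}
\mu_{t,z}(F)\le\frac1{\rho_0(E)}\exp\Big(-\beta\Big[\inf_FW(z-\eta_{t-\tau})-\sup_EW(z-\eta_{t-\tau})\Big]\Big)
\end{equation}
for $E,F\subset\Om$. In the next two lemmas, $R$ is an upper bound for the distances $|\eta_t(x)-\eta_{t-\tau}(y)|$ at the times considered, and $C_R:=\sup_{B(0,R)}\|D^2W\|$.

\begin{lemma}\label{compare}
For $L\subset\Om$ of positive mass and $x,x'\in\Om$, the conditional measures satisfy
\[
\mu_t^x(\cdot\,|L)\ge\exp\big(-C_R\beta\,|\eta_t(x)-\eta_t(x')|\diam\eta_{t-\tau}(L)\big)\,\mu_t^{x'}(\cdot\,|L).
\]
\end{lemma}

\begin{proof}
The density of the first measure with respect to the second has mean one. Up to an additive constant, its logarithm is $\beta W(\eta_t(x')-w)-\beta W(\eta_t(x)-w)$ with $w=\eta_{t-\tau}(y)$. The oscillation of this function on $L$ is at most $C_R\beta|\eta_t(x)-\eta_t(x')|\diam\eta_{t-\tau}(L)$.
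\end{proof}

The following lemma combines the overlap argument of \cite{MT} with an induction over levels, as is customary for hierarchical flocks \cite{Shen}.

\begin{lemma}\label{layers}
Let $L_0\subset L_1\subset\dots\subset L_J=\Om$ be closed sets, $J\ge1$. Set $S:=(J+2)(1+\tau)$ and $t_1:=t_0+2+\tau$. Assume that
\begin{itemize}
\item[(a)] $\mu_t^x(L_{j-1})\ge\frac12$ for $x\in L_j$, $1\le j\le J$ and $t\in[t_0,t_0+S]$;
\item[(b)] for every unit vector $\nu$, with $[a,b]:=\nu\cdot K(t_0)$, we have $\osc_{L_0}\nu\cdot v_{t_1}\le(1-\kappa)(b-a)$.
\end{itemize}
Then
\[
\delta(t_0+S)\le(1-2^{-J}e^{-S}\kappa)\,\delta(t_0).
\]
Moreover, if {\rm(a)} holds and $\diam\eta_t(L_0)\le\ell$ on $[t_0-\tau,t_0+S]$, then {\rm(b)} holds with $\kappa=\frac14e^{-C_R\beta\ell^2}$.
\end{lemma}

\begin{proof}
Let $q$ be one of the nonnegative functions $\nu\cdot v-a$ and $b-\nu\cdot v$, and let $\sigma:=\min_{L_0}q_{t_1}$. We claim that
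\[
q_t\ge2^{-j}e^{-(t-t_1)}\sigma\quad\text{on }L_j,\qquad t_1+j(1+\tau)\le t\le t_0+S.
\]
For $j=0$ this is the monotonicity of $e^tq_t$. If the claim holds for $j-1$, then (a) and \eqref{lin} give, on $L_j$,
\[
q_t\ge\int_{t-1}^te^{-(t-s)}\,2^{-j}e^{-(s-\tau-t_1)}\sigma\dd s\ge2^{-j}e^{-(t-t_1)}\sigma.
\]
Thus $q\ge2^{-J}e^{-S}\sigma$ everywhere on $[t_0+S-\tau,t_0+S]$. By (b), the two values of $\sigma$ add up to at least $\kappa(b-a)$. So the width of $K$ in every direction contracts by the stated factor.

For the last assertion, fix $x'\in L_0$. Lemma \ref{compare} and (a) give $\mu_t^x\ge2\kappa\,\mu_t^{x'}(\cdot\,|L_0)$ for all $x\in L_0$. Hence $\osc_{L_0}\nu\cdot A_t(\eta_t)\le(1-2\kappa)(b-a)$. Integrating \eqref{lin} over $[t_0,t_1]$ and using $1-e^{-2}\ge\frac12$ yields (b).
\end{proof}

The weights could fail to localize if the flow diluted the mass too much. The point of the next lemma is that the dilution is at most $e^{C\sqrt\beta}$, because the dynamics is of second order, whereas the weights discriminate at the level $e^{c\beta}$.

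\begin{lemma}\label{local}
Let $d=1$. Assume that $d_X\le R_0$ on $[0,T]$ and $\int_0^T\sqrt\delta\dd t\le R_1$. There is $C_1$, depending only on $R_0$, $R_1$, $\tau$, $V$ and the data, such that for $t\in[0,T]$, $x\in\Om$ and $\ell:=\dist(\eta_t(x),\eta_{t-\tau}(\Om))$,
\[
\mu_t^x\big\{y:\ W(\eta_t(x)-\eta_{t-\tau}(y))>V(\ell)+C_1\beta^{-1/2}\big\}\le e^{-\sqrt\beta}.
\]
\end{lemma}

\begin{proof}
All distances $|\eta_t(x)-\eta_{t-\tau}(y)|$ are at most $R_0+\tau\|v\|_*$. Differentiation gives
\begin{equation}\label{cov}
A_t'(z)=\beta\Cov_{\mu_{t,z}}\big(-W'(z-\eta_{t-\tau}),\,v_{t-\tau}\big).
\end{equation}
Therefore $|A_t'|\le\lambda(t):=C\beta\delta(t)$ on the interval $\eta_t(\Om)$.

For two labels let $X:=|\eta_t(x)-\eta_t(x')|$ and $Y:=|v_t(x)-v_t(x')|$. In the sense of upper right derivatives, $\dot X\le Y$ and $\dot Y\le-Y+\lambda X$. Since $\lambda$ is continuous and nonincreasing, $G:=(1+\sqrt\lambda)X+Y$ satisfies $\dot G\le\sqrt\lambda\,G$. Consequently
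\[
\Lip\eta_t\le e^{\Lambda}\quad\text{on }[-\tau,T],\qquad \Lambda:=C\sqrt\beta.
\]
Let $y_0$ realize the distance $\ell$, and apply \eqref{laplace} with $E=B(y_0,\beta^{-1}e^{-\Lambda})\cap\Om$. On $E$ we have $W(\eta_t(x)-\eta_{t-\tau})\le V(\ell)+C/\beta$, and $\rho_0(E)\ge e^{-C\sqrt\beta}$. The claim follows for $C_1$ large.
\end{proof}

\section{The short-range limit in one dimension}\label{sec:limit}
In this section and the next, $d=1$ and the datum is fixed, with $0<a_0\le v_s\le b_0$. We set $h:=a_0\tau$, a lower bound for the distance traveled during one delay. Since trajectories may cross, we describe the limit $\beta\to\infty$ by a set of curves. The space $C^1([-\tau,\infty))$ carries the metric of locally uniform $C^1$ convergence.

\begin{definition}\label{flow}
A \emph{limit flow} is a compact connected set $\Gamma\subset C^1([-\tau,\infty))$ with the following properties, where $M(t):=\max_{\gamma\in\Gamma}\gamma(t)$.
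\begin{itemize}
\item[(i)] The restrictions of its curves to $[-\tau,0]$ are the curves $s\mapsto\eta_s(x)$ of the datum.
\item[(ii)] For $\gamma\in\Gamma$ we have $a_0\le\dot\gamma\le b_0$, and $\dot\gamma$ is Lipschitz on $[0,\infty)$.
\item[(iii)] For $\gamma\in\Gamma$ and almost every $t>0$, the number $\ddot\gamma(t)+\dot\gamma(t)$ lies in the convex hull of
\[
\big\{\dot\zeta(t-\tau):\ \zeta\in\Gamma,\ \zeta(t-\tau)=\min\{\gamma(t),M(t-\tau)\}\big\}.
\]
\end{itemize}
\end{definition}

By connectedness, the positions at time $t-\tau$ fill an interval. Since $\gamma(t)\ge\gamma(t-\tau)$, the minimum in (iii) is the point of this interval nearest to $\gamma(t)$.

\begin{lemma}\label{compact}
Let $\beta_n\to\infty$ and let $\Gamma_n$ be the set of trajectories of the corresponding solution. Then a subsequence of $\Gamma_n$ converges in the Hausdorff distance to a limit flow.
\end{lemma}

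\begin{proof}
The velocities lie in $[a_0,b_0]$, and the accelerations are bounded by $b_0-a_0$ for $t>0$. So all $\Gamma_n$ lie in one compact set, and a subsequence converges to a compact set $\Gamma$. Each $\Gamma_n$ is a continuous image of $\Om$, so $\Gamma$ is connected. Properties (i) and (ii) pass to the limit.

Let $\gamma=\lim\eta^n(x_n)$ and fix $t>0$. Lemma \ref{local} applies on $[0,t]$ with $R_0$ and $R_1$ independent of $n$. Outside a set of weight $e^{-\sqrt{\beta_n}}$, the distance from $\eta^n_t(x_n)$ to $\eta^n_{t-\tau}(y)$ therefore exceeds its minimum over $y$ by $o(1)$. Any limit $\zeta$ of trajectories with such labels is admissible in (iii). Hence the upper and lower limits of $A^n_t(\eta^n_t(x_n))$ lie in the convex hull in (iii). Integrating \eqref{L} in time and using Fatou's lemma, we see that $\ddot\gamma+\dot\gamma$ lies between these two limits almost everywhere.
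\end{proof}

For a limit flow we define $d_X$, $K(t)=[a(t),b(t)]$ and $\delta$ as before. Again $a$ is nondecreasing, $b$ is nonincreasing, and $e^t(b(t_0)-\dot\gamma(t))$ is nondecreasing for $t\ge t_0$. The key observation is the following monotonicity formula for the front.

\begin{lemma}\label{front}
For a limit flow, $M$ has a right derivative $M'$ at every $t>0$, and
\[
P(t):=M'(t)+M(t)-M(t-\tau)
\]
is right-continuous and nondecreasing.
\end{lemma}

\begin{proof}
The function $M$ is Lipschitz, with slope between $a_0$ and $b_0$. At a point of differentiability, every curve that touches $M$ is tangent to it. Thus (iii) gives
\begin{equation}\label{ahead}
\ddot\gamma(t)+\dot\gamma(t)=M'(t-\tau)\qquad\text{for almost every $t$ with }\gamma(t)\ge M(t-\tau).
\end{equation}
Given $t_0>0$, choose $\gamma$ with $\gamma(t_0)=M(t_0)\ge M(t_0-\tau)+h$. By \eqref{ahead}, the function $\dot\gamma+\gamma-M(\cdot-\tau)$ is constant near $t_0$.

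Put $F(t):=\int_0^te^sM(s-\tau)\dd s$. Then $e^t\gamma-F$ is an affine function of the variable $e^t$ near $t_0$, and it touches $e^tM-F$ from below at $t_0$. A continuous function with a local supporting line at every point is convex. Hence $e^tM-F$ is a convex function of $e^t$. Its right derivative with respect to $e^t$ is $P$.
\end{proof}

Next we show that any excess velocity of the front is passed on to the whole group, in a time proportional to the diameter.

\begin{lemma}\label{follow}
Let $t_0>0$ and $p:=P(t_0)-(1+\tau)a(t_0)$. Then $p\ge0$ and
\[
a\big(t_0+C_2(1+d_X(t_0))\big)\ge a(t_0)+c\,p,
\]
where $c$ and $C_2$ depend only on $a_0$, $b_0$ and $\tau$.
\end{lemma}

\begin{proof}
Write $a:=a(t_0)$ and $f:=M'-a$. Then $f\ge0$ from time $t_0-\tau$ on, and
\begin{equation}\label{fP}
f(t)+\int_{t-\tau}^tf(s)\dd s=P(t)-(1+\tau)a.
\end{equation}
In particular, $0\le p\le(1+\tau)(b_0-a_0)$. By Lemma \ref{front}, $f'+f\ge f(\cdot-\tau)$ as distributions, so
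\[
f(t)\ge e^{-(t-t')}f(t')+\int_{t'}^te^{-(t-s)}f(s-\tau)\dd s\qquad\text{for }t_0\le t'\le t.
\]
Taking $t'=t_0$ gives $f\ge e^{-2\tau}p$ on $[t_0+\tau,t_0+2\tau]$. The same inequality propagates this bound, step by step, to $[t_0+\tau,\infty)$.

We now construct a lower barrier that travels backwards through the group. Let
\[
t_1:=t_0+2\tau,\qquad \sigma:=\min\{e^{-2\tau}p,\,h/6\},\qquad w:=\frac h{6(1+\tau)},
\]
\[
\xi(t,z):=z-M(t_1)-(a-w)(t-t_1),\qquad \phi(t,z):=\sigma\big(1-e^{-\xi(t,z)/h}\big).
\]
We claim that $q:=\dot\gamma-a\ge\phi(t,\gamma(t))$ for all $\gamma\in\Gamma$ and $t\ge t_1-\tau$. On $[t_1-\tau,t_1]$ we have $\xi(t,\gamma(t))\le0$, so the claim holds there.

Suppose it holds up to time $t_2\ge t_1$. For almost every $t\in[t_2,t_2+\tau]$,
\[
\dot q+q\ge\phi(t-\tau,\gamma(t)).
\]
Indeed, if $\gamma(t)<M(t-\tau)$ this follows from (iii) and the induction hypothesis. Otherwise \eqref{ahead} gives $\dot q+q=f(t-\tau)\ge\sigma\ge\phi$.

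Note that $\xi(t-\tau,z)\ge\xi(t,z)+h/2$. At times when $q<\phi(t,\gamma(t))$ we also have $q+w\le h/3$, and therefore
\[
\frac{\mathrm d}{\mathrm dt}\big(q-\phi(t,\gamma)\big)\ge\phi(t-\tau,\gamma)-\phi(t,\gamma)-\sigma e^{-\xi/h}\,\frac{q+w}h\ge\sigma e^{-\xi/h}\Big(1-e^{-1/2}-\frac13\Big)\ge0.
\]
So $q-\phi$ cannot become negative on $[t_2,t_2+\tau]$, and the claim follows.

Finally, $\xi(t,\gamma(t))\ge w(t-t_1)-d_X(t_1)$ for $t\ge t_1$. Hence $q\ge\sigma/2$ for all $t\ge t_1+(d_X(t_1)+h)/w$. This proves the lemma, because $d_X(t_1)\le d_X(t_0)+2\tau b_0$ and $\sigma\ge cp$.
\end{proof}

\begin{proposition}\label{limitflock}
There is $D$, depending only on the datum and $\tau$, such that every limit flow satisfies $d_X\le D$. Moreover $\delta(t)\to0$, and all velocities converge to $\lim_{t\to\infty}P(t)/(1+\tau)$.
\end{proposition}

\begin{proof}
Starting from $t_0:=1$, define
\[
D_i:=\max_{[0,t_i]}d_X,\qquad t_{i+1}:=t_i+C_2(1+D_i),\qquad p_i:=P(t_i)-(1+\tau)a(t_i).
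\]
Lemma \ref{follow} gives $c\sum_ip_i\le b_0-a_0$. By \eqref{fP} and Lemma \ref{front}, almost everywhere on $[t_i,t_{i+1}]$,
\[
d_X'\le M'-a(t_i)\le p_i+P(t_{i+1})-P(t_i).
\]
Thus
\[
1+D_{i+1}\le(1+D_i)\exp\big(C_2(p_i+P(t_{i+1})-P(t_i))\big).
\]
The total increase of $P$ is at most $(1+\tau)(b_0-a_0)$. So the exponents are summable, and we obtain the bound $D$.

Let $a_\infty$ and $b_\infty$ be the limits of $a$ and $b$. Since $p_i\to0$, we have $P\to(1+\tau)a_\infty$. Then $a(t)\le M'(t)\le P(t)-\tau a(t)$ shows that $M'\to a_\infty$.

Fix $S>0$. For large $t$, choose $\gamma\in\Gamma$ and $t'\in[t-\tau,t]$ with $\dot\gamma(t')=b(t)$. For $s\in[t'-S,t']$,
\[
0\le b(t'-S)-\dot\gamma(s)\le e^S\big(b(t'-S)-b(t)\big),
\]
and the right-hand side tends to zero as $t\to\infty$. On the other hand,
\[
\gamma(t')-\gamma(t'-S)\le M(t')-M(t'-S)+D.
\]
Hence $b_\infty S\le a_\infty S+D$. Since $S$ is arbitrary, $b_\infty=a_\infty$.
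\end{proof}

\section{Large-data flocking - proof of Theorem \ref{T1}}\label{sec:1d}
Proposition \ref{limitflock} makes $\delta$ small at some finite time, but not small in terms of $\beta$. It remains to close the argument for all times at fixed $\beta$.

If the theorem were false, there would be $\beta_n\ge n$ whose solutions do not flock with constant $n$. By Lemma \ref{compact} we may assume that they converge to a limit flow. We will obtain flocking with a constant independent of $n$ for large $n$, which is a contradiction. The index $n$ is omitted.

\medskip\noindent\textbf{Step 1: choice of constants.}
With $D$ from Proposition \ref{limitflock}, let
\[
R_0:=D+2,\qquad J:=\lceil4R_0/h\rceil,\qquad S:=(J+2)(1+\tau),\qquad \theta_1:=\frac{2^{-J}e^{-S}}{4e}.
\]
Fix $\eps\in(0,1)$ with $(S+\tau)\eps\le h/16$ and $4S\sqrt\eps\le\theta_1$. By Proposition \ref{limitflock} there is $T$ such that, for large $n$,
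\[
\delta(T)\le\eps\qquad\text{and}\qquad d_X\le D+1\ \text{ on }[0,T].
\]
Put $R_1:=T\sqrt{b_0-a_0}+1$. Let $T^*\in(T,\infty]$ be the supremum of the times up to which the hypotheses of Lemma \ref{local} hold with these $R_0$ and $R_1$.

Let $M(t):=\max\eta_t$, and call $g_t(x):=M(t)-\eta_t(x)$ the \emph{depth} of $x$. Since $M(t)-M(t-\tau)\ge h$, the point of $\eta_{t-\tau}(\Om)$ nearest to $\eta_t(x)$ has depth at most $(g_t(x)-h)_+$. If $g_t(x)\le h/2$, then $\eta_t(x)\ge M(t-\tau)+h/2$.

The function $V$ is strictly increasing, and $V'$ is bounded below on compact subsets of $(0,\infty)$. Lemma \ref{local} therefore gives, for large $n$ and up to time $T^*$,
\begin{align}
\mu_t^x\big\{g_{t-\tau}\le(g_t(x)-h)_++h/8\big\}&\ge\tfrac12\quad\text{for all }x,\label{d1}\\
\mu_t^x\{g_{t-\tau}\le r\}&\ge\tfrac12\quad\text{if }g_t(x)\le h/2.\label{d2}
\end{align}
Here $r:=C_3\beta^{-1/2}$, with $C_3$ independent of $n$.

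\medskip\noindent\textbf{Step 2: contraction.}
Let $T\le t_0\le T^*-S$, and write $[a,b]=K(t_0)$ and $\delta=b-a$. On $[t_0-\tau,t_0+S]$ every depth differs from its value at $t_0$ by at most
\[
\omega:=(S+\tau)\delta\le h/16.
\]
Set $L_j:=\{g_{t_0}\le jh/4\}$ for $1\le j\le J$, so that $L_J=\Om$. By \eqref{d1}, for $x\in L_j$ and $t\in[t_0,t_0+S]$ the measure $\mu_t^x$ gives at least half of its mass to $L_{\max\{1,j-1\}}$. Moreover, \eqref{d2} applies to all $x\in L_1$. We verify the hypotheses of Lemma \ref{layers} in two regimes.

\smallskip\noindent\emph{Case $\delta\ge64r$.}
Take $L_0:=L_1$, so that (a) holds. The idea is that agents with very different velocities cannot stay together at the front. Let $v_s^+$ and $v_s^-$ be the maximum and minimum of $v_s$ on $\{g_s\le r\}$. Put
\[
m(s):=8\big(M(s)-M(s-\tfrac18)\big)\in[a,b].
\]
If $g_s(y)\le r$ and $s\ge t_0+1$, then $|\pa_tv|\le\delta$ yields
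\[
M(s\pm\tfrac18)\ge\eta_{s\pm1/8}(y)\ge M(s)-r\pm\tfrac18v_s(y)-\tfrac\delta{128}.
\]
Hence $v_s^+\le m(s+\frac18)+8r+\frac\delta{16}$ and $v_s^-\ge m(s)-8r-\frac\delta{16}$. The integral of $m(s+\frac18)-m(s)$ over a unit interval is at most $\delta/8$. Therefore
\[
\int_{t_0+1}^{t_0+2}(v_s^+-v_s^-)\dd s\le\frac\delta4+16r\le\frac\delta2.
\]
By \eqref{d2}, on $L_1$ we have
\[
A_t(\eta_t)-a\ge\tfrac12(v^-_{t-\tau}-a),\qquad b-A_t(\eta_t)\ge\tfrac12(b-v^+_{t-\tau}).
\]
Integrating \eqref{lin} over $[t_1-1,t_1]$, where $t_1=t_0+2+\tau$, we find
\[
\min_{L_1}(v_{t_1}-a)+\min_{L_1}(b-v_{t_1})\ge\frac1{2e}\Big(\delta-\frac\delta2\Big).
\]
This is (b) with $\kappa=1/(4e)$. Consequently $\delta(t_0+S)\le(1-\theta_1)\delta(t_0)$.

\smallskip\noindent\emph{Case $\delta<64r$.}
Now $\omega\le Cr$. Take $L_0:=\{g_{t_0}\le r+\omega\}$, which is contained in $L_1$ for large $n$. Then (a) follows from \eqref{d1} and \eqref{d2}, and $\diam\eta_t(L_0)\le r+2\omega\le Cr$. Since $\beta r^2=C_3^2$, the last part of Lemma \ref{layers} gives $\delta(t_0+S)\le(1-\theta_2)\delta(t_0)$ with $\theta_2>0$ independent of $n$.

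\medskip\noindent\textbf{Step 3: conclusion.}
We apply Step 2 at the times $T+iS$ and sum the two geometric series:
\[
\int_T^{T^*}\sqrt\delta\dd t\le\frac{2S\sqrt\eps}{\theta_1}+\frac{16S\sqrt r}{\theta_2}\le\frac34\qquad\text{for large }n.
\]
As $\delta\le\sqrt\delta$ after time $T$, it follows that $d_X\le R_0-\frac14$ and $\int_0^t\sqrt\delta\le R_1-\frac14$ up to time $T^*$. Hence $T^*=\infty$. After time $T$, the function $\delta$ thus contracts by the factor $1-\min\{\theta_1,\theta_2\}$ on every interval of length $S$. All constants are independent of $n$, and Theorem \ref{T1} is proved. \qed

\section{Flocking in several dimensions - proof of Theorem \ref{T2}}\label{sec:multi}
For the reference data, the limit problem is the nearest-point system
\begin{equation}\label{NP}
\pa_t\bar\eta_t=\bar v_t,\qquad\pa_t\bar v_t=\bar A_t(\bar\eta_t)-\bar v_t,\qquad
\bar A_t:=\bar v_{t-\tau}\circ\bar\eta_{t-\tau}^{-1}\circ\pi_{t-\tau},
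\end{equation}
where $\pi_s$ is the projection onto $\bar\eta_s(\Om)$. We measure positions from the leader by setting
\[
Y_t(x):=\eta_t(x)-\eta_t(x^*),\qquad h_t:=\eta_t(x^*)-\eta_{t-\tau}(x^*),\qquad |x|_*:=|x-x^*|.
\]
Barred quantities refer to \eqref{NP}.

\begin{lemma}\label{ref}
For a datum of type {\rm(A)} or {\rm(B)}, or an expanding datum on an interval, \eqref{NP} has a global solution. Each $\bar\eta_t$ is bi-Lipschitz onto a convex set and $\bar A_t$ is Lipschitz, locally uniformly in $t$. In cases {\rm(A)} and {\rm(B)} there are $\vartheta,s_0>0$ such that, for $t\ge0$,
\begin{gather}
-\bar h_t\cdot\bar Y_{t-\tau}(x)\ge\vartheta|x|_*,\qquad|\bar Y_{t-\tau}(x)|\le C|x|_*,\label{P1}\\
\bar Y_t(x)=x-x^*+(1-e^{-t})\big(\bar v_0(x)-\bar v_0(x^*)\big)\qquad\text{if }|x|_*\le s_0.\label{P2}
\end{gather}
Moreover, $\bar v_t$ converges uniformly to a constant $\bar u$, and $\bar Y_t$ converges uniformly to a continuous map $\Xi$ with convex image.
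\end{lemma}

\begin{proof}
In case (A) the solution is $\bar\eta_t=x+t\bar u$. In case (B) the system splits into one-dimensional problems, because projection onto a box acts coordinatewise. So let the datum be expanding on an interval.

We argue by steps. The field $\bar A_t$ is Lipschitz and nondecreasing. The distance $X$ between two ordered agents therefore satisfies $\ddot X+\dot X\ge0$ as long as $X\ge0$, so $\dot X\ge0$ persists. Hence $\bar v_t$ stays nondecreasing and Lipschitz, and all distances grow in time. This gives the global solution and the first inequality in \eqref{P1} for positive data.

For positive data the trajectories form a limit flow, so Proposition \ref{limitflock} applies. For $t<t'$ we have $|\bar Y_{t'}-\bar Y_t|\le\bar d_X(t')-\bar d_X(t)$, and $\bar d_X$ is bounded and nondecreasing. This gives the uniform convergence.

An agent at depth less than $h$ is ahead of the past front, so it feels the same field $\bar A_t$ as the leader. Then $\pa_t^2\bar Y+\pa_t\bar Y=0$. If $(1+\Lip\bar v_0)s_0<h$, this situation persists for $|x|_*\le s_0$, which proves \eqref{P2}. The second inequality in \eqref{P1} follows from \eqref{P2} and the bound on the diameter.
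\end{proof}

\begin{lemma}\label{convex}
Let $X$ range over a bounded equicontinuous family of maps $\Om\to\R^d$ with convex images, and let $\pi$ be the projection onto $X(\Om)$. For $R,s>0$ there is $\omega_0>0$ with the following property. If $|Z|\le R$ and
\[
|(z-\eta_{t-\tau}(y))-(Z-X(y))|\le\omega_0\qquad\text{for all }y,
\]
then $\mu_{t,z}\{|X-\pi Z|>s\}\le Ce^{-c\beta}$.
\end{lemma}

\begin{proof}
Convexity gives $|Z-X(y)|^2\ge|Z-\pi Z|^2+|X(y)-\pi Z|^2$. Thus $|Z-X|\ge|Z-\pi Z|+c_1$ on $F:=\{|X-\pi Z|>s\}$, with $c_1>0$ depending only on $R$, $s$ and the family. The set $E:=\{|X-\pi Z|\le c_1/4\}$ has mass bounded below. Take $\omega_0:=c_1/4$ and apply \eqref{laplace}.
\end{proof}

\begin{lemma}\label{conv}
Let $\bar v$ be a datum as in Lemma \ref{ref}. If $\|v^n-\bar v\|_*\to0$ and $\beta_n\to\infty$, then $(\eta^n,v^n)\to(\bar\eta,\bar v)$ uniformly on bounded time intervals.
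\end{lemma}

\begin{proof}
Suppose this holds up to time $T\ge0$. Lemma \ref{convex} with $X=\bar\eta_{t-\tau}$ and $Z=z$ shows that $A^n_t\to\bar A_t$ locally uniformly in $z$, uniformly for $t\le T+\tau$. Since $\bar A_t$ is Lipschitz, Gronwall's inequality extends the convergence to time $T+\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
As in Section \ref{sec:1d}, it suffices to consider a sequence with $\|v^n-\bar v\|_*\to0$ and $\beta_n\to\infty$, and to prove flocking with a uniform constant for large $n$. We omit $n$ and set
\[
r:=\beta^{-2/3},\qquad L_0:=\{|x|_*\le r\},\qquad L_1:=\{|x|_*\le s_0\}.
\]
For a small $\omega>0$, let $T^*>0$ be the supremum of the times up to which
\begin{equation}\label{boot}
|Y_t(x)-\bar Y_t(x)|\le\omega(|x|_*+r)\ \text{ for all }x,\qquad|h_t-\bar h_t|\le\omega.
\end{equation}
The first inequality holds on $[-\tau,0]$ for large $n$. We will choose, in this order, $s_0\le1$ small, $\omega$ small, a time $T$ large, and $n$ large. All times below are less than $T^*$.

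\medskip\noindent\textbf{Step 1: agents near the leader.}
Let $x\in L_1$. Then $\eta_t(x)-\eta_{t-\tau}(y)=h'-Y_{t-\tau}(y)$, where $h':=h_t+Y_t(x)$ satisfies $|h'-\bar h_t|\le C(\omega+s_0)$. For small $s_0$ and $\omega$, \eqref{P1} and \eqref{boot} give $c\le|h'|\le C$ and
\[
-h'\cdot Y_{t-\tau}(y)\ge\tfrac\vartheta2|y|_*-C\omega r.
\]
For small $\omega$ it follows that
\begin{align*}
|h'-Y_{t-\tau}(y)|^2&\ge|h'|^2+\vartheta r/2&&\text{if }y\notin L_0,\\
|h'-Y_{t-\tau}(y)|^2&\le|h'|^2+C\omega r\le|h'|^2+\vartheta r/4&&\text{if }|y|_*\le\omega r.
\end{align*}
By \eqref{laplace},
\begin{equation}\label{tail}
\mu_t^x(\Om\setminus L_0)\le\varsigma:=C(\omega r)^{-k}e^{-c\beta r}=o(r)\qquad\text{for }x\in L_1.
\end{equation}

\medskip\noindent\textbf{Step 2: decay after time $T$.}
Let $H:=\tau\bar u$ and $g(x):=-H\cdot\Xi(x)$. By \eqref{P1}, $g(x)\ge\vartheta|x|_*$. Let $\Pi(x)$ be the projection of $\Xi(x)+H$ onto $\Xi(\Om)$. The variational inequality for the projection gives
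\[
H\cdot(\Pi(x)-\Xi(x))\ge|\Pi(x)-\Xi(x)|^2.
\]
If $\Pi(x)=\Xi(x)$, then $\Xi(x)$ maximizes the scalar product with $H$ on $\Xi(\Om)$. In that case $g(x)\le0$, and so $x=x^*$. By compactness there is $c_2>0$ with $H\cdot(\Pi-\Xi)\ge2c_2$ outside $L_1$.

For $T$ large and $t\ge T$, the vector $\eta_t(x)-\eta_{t-\tau}(y)$ differs from $H+\Xi(x)-\Xi(y)$ by at most $C\omega$. We apply Lemma \ref{convex} with $X=\Xi$, $Z=\Xi(x)+H$ and $s=c_2/|H|$. For small $\omega$ and large $n$ it yields
\[
\mu_t^x\{g\le g(x)-c_2\}\ge\tfrac12\qquad\text{for }x\notin L_1,\ t\ge T.
\]
Together with \eqref{tail}, this verifies (a) of Lemma \ref{layers} for the sets $L_j:=L_1\cup\{g\le(j-1)c_2\}$, $j\ge2$. Since $\diam\eta_t(L_0)\le Cr$ and $\beta r^2\to0$, condition (b) holds with $\kappa=1/8$. Therefore
\begin{equation}\label{decay}
\delta(t)\le C_4\,\delta(T)\,e^{-(t-T)/C_4}\qquad\text{for }T\le t<T^*,
\end{equation}
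with $C_4$ independent of $\omega$, $T$ and $n$.

\medskip\noindent\textbf{Step 3: improvement of \eqref{boot}.}
Increase $T$ so that
\[
(C_4^2+\tau)\,\bar\delta(T)+\sup_{t\ge T}\|\bar Y_t-\bar Y_T\|_{L^\infty}\le\omega s_0/4.
\]
We use Lemma \ref{conv} up to time $T$. For later times we use \eqref{decay} and the inclusions $h_t\in\tau K(T)$, $\bar h_t\in\tau\bar K(T)$. This bounds both $\|Y_t-\bar Y_t\|_{L^\infty}$ and $|h_t-\bar h_t|$ by $\omega s_0/4+o(1)$. Thus \eqref{boot} holds with $\omega/2$ for $h_t$ and for $x\notin L_1$.

For $x\in L_1$, let
\[
\Delta_t(x):=|A_t(\eta_t(x))-A_t(\eta_t(x^*))|,\qquad U_t:=\max_{L_0}|v_t-v_t(x^*)|.
\]
Conditioning both measures on $L_0$ and using Lemma \ref{compare} and \eqref{tail}, we obtain
\begin{equation}\label{Delta}
\Delta_t(x)\le C\beta r(|x|_*+r)\,U_{t-\tau}+2\varsigma\delta(t).
\end{equation}
On $L_0$ the coefficient of $U_{t-\tau}$ is at most $C\beta r^2\le\frac12$. Hence
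\[
U_t\le e^{-t}U_0+\int_0^te^{-(t-s)}\big(\tfrac12U_{s-\tau}+2\varsigma\delta(s)\big)\dd s.
\]
We have $U\le Cr$ on $[-\tau,0]$, and $\int_0^{T^*}\delta\le C$ by \eqref{decay}. Integration in $t$ therefore gives $\int_{-\tau}^{T^*}U\le Cr$. Returning to \eqref{Delta},
\[
\int_0^{T^*}\Delta_t(x)\dd t\le C\beta r^2(|x|_*+r)+C\varsigma=o(1)(|x|_*+r).
\]
By \eqref{L}, $Y_t(x)$ differs from $x-x^*+(1-e^{-t})(v_0(x)-v_0(x^*))$ by at most this integral. Comparison with \eqref{P2} shows that \eqref{boot} holds with $\omega/2$ on $L_1$ as well.

Hence $T^*=\infty$, and \eqref{decay} gives flocking with a constant independent of $n$.
\end{proof}

\section{Expanding data - proof of Theorems \ref{T3} and \ref{T4}}\label{sec:exp}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $v_s(x_+)>0$ on $[-\tau,0]$. In \eqref{NP} the agent $x_+$ is always foremost. As long as its velocity is positive, it follows its own past:
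\[
\pa_t\bar v_t(x_+)=\bar v_{t-\tau}(x_+)-\bar v_t(x_+).
\]
Thus $\bar v_t(x_+)\ge\min_sv_s(x_+)>0$ for all $t$, and $\bar v_t(x_+)+\int_{t-\tau}^t\bar v_s(x_+)\dd s$ is constant.

In case (i), Proposition \ref{limitflock} shows that $\bar K(t)$ shrinks to the stated value. Since $u_\infty\in K(t)$ for every $t$, Lemma \ref{conv} proves (i). In case (ii), the same argument applies to $x_-$ by reflection. So $\bar d_X$ grows linearly, and Lemma \ref{conv} proves (ii).

For (iii) we argue by steps. If $\eta_{t-\tau}$ and $v_{t-\tau}$ are nondecreasing and $W$ is convex, both functions in \eqref{cov} are nondecreasing in the label. Chebyshev's inequality gives $A_t'\ge0$. The function $X:=\pa_x\eta$ solves
\[
\ddot X+\dot X=A_t'(\eta_t)X,\qquad X(0)=1,\quad\dot X(0)\ge0.
\]
Hence $\dot X=\pa_xv\ge0$ and $X\ge1$ for all times. Since $A_t$ is $C^2$ in $z$, the map $\eta_t$ is a $C^2$ diffeomorphism onto its image. Then $u_t=v_t\circ\eta_t^{-1}$ and $\rho_t=(\rho_0/X)\circ\eta_t^{-1}$ are $C^1$ and solve \eqref{E1}--\eqref{E2}.
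\end{proof}

The last proof uses the primitive of $\psi$. This device is familiar from the one-dimensional theory without normalization \cite{CCTT,HKPZ}.

\begin{proof}[Proof of Theorem \ref{T4}]
For $\tau=0$, \eqref{L} is an ordinary differential equation in $C(\Om)^2$ with a locally Lipschitz right-hand side. The velocities remain in $[a,b]$, so the solution is global. It is smooth in $x$ because $A_t$ is smooth.

We first check that $v_t$ stays nondecreasing. Let $N(t):=\max(-\pa_xv_t)_+$, and consider a bounded time interval on which $\pa_x\eta\ge\frac12$. In this paragraph constants may depend on $\beta$ and on the interval. Since $v_t(y)+N(t)y$ is nondecreasing, \eqref{cov} gives $A_t'\ge-C'N(t)$ on $\eta_t(\Om)$. The equation for $\pa_xv$ then yields $N(t)\le C''\int_0^tN$. Thus $N=0$ and $\pa_x\eta\ge1$, and by continuation this holds for all times.

In particular, all mutual distances grow, and $Z_t(x):=\int\psi(\eta_t(x)-\eta_t(y))\rho_0(y)\dd y$ is nonincreasing in $t$. Let $q:=b-v\ge0$ and $\Psi(s):=\int_s^\infty\psi$, and define
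\[
Q_t(\xi):=\int_\xi^2\int_{-2}^\xi\Psi(\eta_t(x)-\eta_t(y))\,\rho_0(y)\rho_0(x)\dd y\dd x.
\]
We have $Z_t\,\pa_tq_t(x)=\int\psi(\eta_t(x)-\eta_t(y))(v_t(x)-v_t(y))\rho_0(y)\dd y$. Integrate this against $\rho_0$ over $x>\xi$. The contribution of $y>\xi$ cancels by antisymmetry, and we obtain
\[
Q_0(\xi)-Q_t(\xi)=\int_\xi^2I_t\,\rho_0\dd x,\qquad I_t:=\int_0^tZ_s\,\pa_sq_s\dd s.
\]
On $[1,2]$ we have $q_0=0$, so integration by parts gives $I_t\ge Z_tq_t\ge0$ there. Consequently
\[
Q_0(\tfrac32)-Q_t(\tfrac32)\le\int_1^2I_t\,\rho_0\dd x\le Q_0(1).
\]
As $\beta\to\infty$,
\[
Q_0(\tfrac32)/Q_0(1)\to\big(\rho_0(\tfrac32)/\rho_0(1)\big)^2=(13/8)^2>2.
\]
Hence $Q_t(\frac32)\ge Q_0(1)$ for large $\beta$ and all $t$. Finally, $\Psi\le\beta^{-1/2}\psi$ on $[0,\infty)$, and $q_t$ is nonincreasing in $x$. Therefore
\[
q_t(2)\int_1^2Z_t\rho_0\dd x\le\int_1^2I_t\rho_0\dd x\le Q_0(1)\le Q_t(\tfrac32)\le\beta^{-1/2}\int_1^2Z_t\rho_0\dd x.
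\]
Thus $v_t(2)\ge b-\beta^{-1/2}$. By reflection, $v_t(-2)\le a+\beta^{-1/2}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CCTT} J. A. Carrillo, Y.-P. Choi, E. Tadmor and C. Tan, Critical thresholds in 1D Euler equations with non-local forces, Math. Models Methods Appl. Sci. 26 (2016).
\bibitem{CH1} Y.-P. Choi and J. Haskovec, Cucker-Smale model with normalized communication weights and time delay, Kinet. Relat. Models 10 (2017).
\bibitem{CH2} Y.-P. Choi and J. Haskovec, Hydrodynamic Cucker-Smale model with normalized communication weights and time delay, SIAM J. Math. Anal. 51 (2019). Theorem numbers refer to the 2017 arXiv version.
\bibitem{CP} Y.-P. Choi and C. Pignotti, Emergent behavior of Cucker-Smale model with normalized weights and distributed time delays, Netw. Heterog. Media 14 (2019).
\bibitem{CS} F. Cucker and S. Smale, Emergent behavior in flocks, IEEE Trans. Automat. Control 52 (2007).
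\bibitem{DS} H. Dietert and R. Shvydkoy, On Cucker-Smale dynamical systems with degenerate communication, Anal. Appl. 19 (2021).
\bibitem{EHS} R. Erban, J. Haskovec and Y. Sun, A Cucker-Smale model with noise and delay, SIAM J. Appl. Math. 76 (2016).
\bibitem{HKPZ} S.-Y. Ha, J. Kim, J. Park and X. Zhang, Complete cluster predictability of the Cucker-Smale flocking model on the real line, Arch. Ration. Mech. Anal. 231 (2019).
\bibitem{HL} S.-Y. Ha and J.-G. Liu, A simple proof of the Cucker-Smale flocking dynamics and mean-field limit, Commun. Math. Sci. 7 (2009).
\bibitem{Has} J. Haskovec, A simple proof of asymptotic consensus in the Hegselmann-Krause and Cucker-Smale models with normalization and delay, SIAM J. Appl. Dyn. Syst. 20 (2021).
\bibitem{HRC} J. Haskovec and M. Rodriguez Cartabia, Flocking with finite communication speed: a Doppler-inspired Lyapunov approach, arXiv:2610.33170.
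\bibitem{Jin} C. Jin, Flocking of the Motsch-Tadmor model with a cut-off interaction function, J. Stat. Phys. 171 (2018).
\bibitem{MPT} J. Morales, J. Peszek and E. Tadmor, Flocking with short-range interactions, J. Stat. Phys. 176 (2019).
\bibitem{MT} S. Motsch and E. Tadmor, A new model for self-organized dynamics and its flocking behavior, J. Stat. Phys. 144 (2011).
\bibitem{PR} C. Pignotti and I. Reche Vallejo, Flocking estimates for the Cucker-Smale model with time lag and hierarchical leadership, J. Math. Anal. Appl. 464 (2018).
\bibitem{PSIV} R. Piwowarczyk, M. Selin, T. Ihle and G. Volpe, Influence of sensorial delay on clustering and swarming, Phys. Rev. E 100 (2019).
\bibitem{RC} M. Rodriguez Cartabia, Cucker-Smale model with time delay, Discrete Contin. Dyn. Syst. 42 (2022).
\bibitem{Shen} J. Shen, Cucker-Smale flocking under hierarchical leadership, SIAM J. Appl. Math. 68 (2007).
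\bibitem{ST} R. Shvydkoy and E. Tadmor, Topologically based fractional diffusion and emergent dynamics with short-range interactions, SIAM J. Math. Anal. 52 (2020).
\bibitem{SLE} Y. Sun, W. Lin and R. Erban, Time delay can facilitate coherence in self-driven interacting-particle systems, Phys. Rev. E 90 (2014).
\bibitem{TT} E. Tadmor and C. Tan, Critical thresholds in flocking hydrodynamics with non-local alignment, Philos. Trans. R. Soc. A 372 (2014).
\end{thebibliography}

\end{document}
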